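\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,top=30mm,bottom=30mm,left=32mm,right=32mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\rew}{\mathcal{X}}
\newcommand{\Is}{I_{\mathrm{s}}}
\newcommand{\Ii}{I_{\mathrm{i}}}
\newcommand{\ells}{\ell_{\mathrm{s}}}
\newcommand{\elli}{\ell_{\mathrm{i}}}
\newcommand{\Cd}[1]{\textup{(C$_{#1}$)}}
\newcommand{\Kc}{\textup{(K)}}

\newtheorem*{known}{Zamparo's theorem}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Optimal Hypotheses for Large Deviations\\ in Discrete-Time Renewal Theory}
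\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cumulative rewards in the free and constrained pinning models, with
rewards in a real separable Banach space of dimension $d\le\infty$. For every
$d$ we find the weakest hypothesis on the size of the rewards that guarantees a
full large deviation principle in the constrained model. There are four
regimes: $d=1$, $d=2$, $3\le d<\infty$, and $d=\infty$. In the plane the
threshold involves logarithmic moments, already for sums of independent
vectors. In infinite dimension it is a condition proposed by Zamparo. We then
give necessary and sufficient conditions for a full principle with a good rate
function in both models, and for a weak principle in the free model, with no
regularity assumption on the tail of the waiting times.
\end{abstract}

\section{Introduction}

\subsection{Renewals and large deviation bounds}

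A renewal-reward process adds up random rewards collected at random times. Let
$(S_1,X_1),(S_2,X_2),\ldots$ be independent copies of a pair $(S,X)$. The
{\it waiting time} $S$ takes values in $\{1,2,\ldots\}\cup\{\infty\}$, and the
{\it reward} $X$ in a real separable Banach space $\rew$ with dual
$\rew^\star$ and dimension $d\in\{1,2,\ldots\}\cup\{\infty\}$. Given a real
function $v$, the {\it potential}, put $T_i:=S_1+\cdots+S_i$, $T_0:=0$, and for
integers $t\ge0$
\[
W_t:=\sum_{i\ge1}X_i\mathbf{1}_{\{T_i\le t\}},\qquad
H_t:=\sum_{i\ge1}v(S_i)\mathbf{1}_{\{T_i\le t\}},\qquad
U_t:=\sum_{i\ge0}\mathbf{1}_{\{T_i=t\}}.
\]
The {\it pinning model} (PM) is the law with density $e^{H_t}/Z_t$, and the
{\it constrained pinning model} (CPM) is the law with density
$U_te^{H_t}/Z_t^c$, where $Z_t$ and $Z_t^c$ are normalizing constants. For
$S=1$ both models reduce to the random walk of Cram\'er's theorem. We keep the
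standing hypotheses of Zamparo \cite{Z21}.

\begin{assumption}
\label{ass}
The integers $s$ with $\prob[S=s]>0$ have greatest common divisor $1$, and
there is $z_o\in\Rl$ such that $e^{v(s)}\prob[S=s]\le e^{z_os}$ for all
integers $s\ge1$.
\end{assumption}

Let $P_t$ be the law of $W_t/t$ in one of the two models. The {\it lower bound}
and the {\it upper bound} with a function $\tilde I$ are
\[
\liminf_{t\uparrow\infty}\frac1t\ln P_t(G)\ge-\inf_G\tilde I,\qquad
\limsup_{t\uparrow\infty}\frac1t\ln P_t(F)\le-\inf_F\tilde I.
\]
A {\it weak large deviation principle} (weak LDP) holds if, for some lower
semicontinuous $\tilde I$, they are valid for all open $G$ and compact $F$. The
LDP is {\it full} if all closed $F$ are allowed, and $\tilde I$ is {\it good} if
its level sets are compact. The laws $P_t$ are {\it exponentially tight} if for
each $\lambda$ there is a compact $K$ with $P_t(K^c)\le e^{-\lambda t}$ for all
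large $t$.

For a variable $Y\ge0$ and an event $A$ we write
\[
\M[Y]:=\Ex\big[Ye^{v(S)}\mathbf{1}_{\{S<\infty\}}\big],\qquad
\M[Y;A]:=\M[Y\mathbf{1}_A],\qquad \M[A]:=\M[\mathbf{1}_A].
\]
Put $Q(s):=\prob[S>s]$ for real $s\ge0$, and let $\elli\le\ells\le0$ be the
lower and upper limits of $(1/s)\ln Q(s)$. For $\varphi\in\rew^\star$ and
$w\in\rew$ define
\begin{gather*}
z(\varphi):=\inf\big\{\zeta\in\Rl:\M[e^{\varphi(X)-\zeta S}]\le1\big\},\qquad
D:=\{\varphi\in\rew^\star:z(\varphi)<+\infty\},\\
J(w):=\sup_{\varphi\in D}\{\varphi(w)-z(\varphi)\},\qquad I(w):=J(w)+z(0),\\
\Ii(w):=\sup_{\varphi\in D}\{\varphi(w)-z(\varphi)\vee\elli\}+z(0)\vee\ells,\\
\Is(w):=\sup_{\varphi\in D}\{\varphi(w)-z(\varphi)\vee\ells\}+z(0)\vee\elli.
\end{gather*}
Our starting point is the following summary of theorems 1.1--1.3, lemma 2.5,
and proposition 2.3 of \cite{Z21}.

\begin{known}
Under assumption \ref{ass}:
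\begin{enumerate}[{\upshape(a)}]
\item $z$ is proper convex and lower semicontinuous, $z(0)$ is finite, and
$z(\varphi)=\sup_w\{\varphi(w)-J(w)\}$. Moreover,
$\Ex[U_te^{\varphi(W_t)+H_t}]\le e^{z(\varphi)t}$ for $\varphi\in D$ and all
$t$, and $(1/t)\ln Z_t^c\to z(0)$;
\item the weak LDP with rate function $I$ holds in the CPM;
\item in the PM, the lower bound holds with $\Ii$ for open sets and the upper
bound holds with $\Is$ for compact sets;
\item both upper bounds extend to closed sets if $d<\infty$ and
$\M[e^{\xi\|X\|-\zeta S}]<+\infty$ for some $\zeta\ge0$ and $\xi>0$.
\end{enumerate}
\end{known}

Two questions remain. What is the right hypothesis in (d), in each dimension?
And when does the PM satisfy an LDP, given that $\Ii$ and $\Is$ may differ?

\subsection{Statement of main results}

Fix the potential and the joint law of $S$ and of a variable $R$ with values in
$[0,+\infty)$. We say that a reward $X$, possibly defined on a larger
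probability space, is {\it dominated} by $R$ if $\|X\|\le R$ almost surely. For
a given reward one can take $R=\|X\|$. Condition \Cd{d} is defined as follows.
\begin{itemize}
\item For $d=1$ it is void.
\item For $d=2$ it consists of two requirements:
\begin{gather}
\text{for each $\eta>0$ there is $\rho>0$ such that }
\M[e^{\eta S};R>\rho S]<+\infty,\label{C2a}\\
\text{there is $\zeta\ge0$ such that }
\M[\ln^k(1+R)\,e^{-\zeta S}]<+\infty\text{ for all }k\ge1.\label{C2b}
\end{gather}
\item For $3\le d<\infty$: there are $\zeta\ge0$ and $\xi>0$ such that
$\M[e^{\xi R-\zeta S}]<+\infty$.
\item For $d=\infty$: there is $\zeta\ge0$ such that
$\M[e^{\xi R-\zeta S}]<+\infty$ for all $\xi>0$.
\end{itemize}
Our first result says that these conditions are sufficient for the full LDP and
that none of them can be weakened.

\begin{theorem}
\label{th1}
The following statements hold in every space $\rew$ of dimension $d$.
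\begin{enumerate}[{\upshape(a)}]
\item If \Cd{d} holds, then every reward dominated by $R$ satisfies the full
LDP with rate function $I$ in the CPM.
\item If \Cd{d} holds, then every reward dominated by $R$ satisfies the upper
bound with $\Is$ for all closed sets in the PM. For $d=2$ we suppose here that
$\ells>-\infty$ or $I(0)<+\infty$.
\item If \Cd{d} fails, then some reward dominated by $R$ satisfies no full LDP
in the CPM, whatever the rate function. The same is true in the PM if
$\elli=\ells$.
\end{enumerate}
\end{theorem}

The proviso in (b) cannot be dropped: example 3.2 of \cite{Z21}, taken with
$S\in\{2,3\}$, violates the upper bound and fulfills \Cd{2}.

For $S=1$, condition \Cd{2} says that $\ln(1+R)$ has finite moments of all
orders. The next example shows directly that some hypothesis is needed for
Cram\'er's theorem in the plane.

\begin{example}
\label{ex:plane}
Let $S=1$ and $v=0$, so that $z(\varphi)=\ln\Ex[e^{\varphi(X)}]$. Let $X$ equal
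$x_k:=(k!,(k!)^2)$ with probability $1/(k(k+1))$, $k\ge1$. Let $F$ be the set of
all averages $(x_{k_1}+\cdots+x_{k_t})/t$ with $t\ge1$ and
$k:=\max_ik_i\ge e^{3t}$. Each $k$ contributes finitely many points, whose first
coordinates are at least $(k-1)!$, so $F$ is closed. The functional
$\varphi_k(w):=2w_1/k!-w_2/(k!)^2$ satisfies $\varphi_k(x_k)=1$,
$0\le\varphi_k(x_i)\le2/k$ for $i<k$, and $\varphi_k(x_i)\le0$ for $i>k$. Hence
$z((2\ln k)\varphi_k)\le\ln(k^{4/k}+1)<2$, and $I\ge(2\ln k)/t-2\ge4$ on $F$.
Yet $\prob[W_t/t\in F]\ge1/\lceil e^{3t}\rceil$, as one sees by looking at $X_1$
alone. So the upper bound fails for $F$.
\end{example}

If the rate function is required to be good, then there is a criterion for each
individual law. For a compact, convex, symmetric set $K\ne\emptyset$ let
$q_K(x):=\inf\{r>0:x\in rK\}\in[0,+\infty]$. We call \Kc{} the condition
\[
\M\big[e^{q_K(X)-\zeta S}\big]<+\infty\quad
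\text{for some such $K$ and some $\zeta\ge0$.}
\]

\begin{theorem}
\label{th2}
The following are equivalent:
\begin{enumerate}[{\upshape(a)}]
\item a full LDP with a good rate function holds in the CPM;
\item the laws of $W_t/t$ in the CPM are exponentially tight;
\item the laws of $W_t/t$ in the PM are exponentially tight;
\item condition \Kc{} holds.
\end{enumerate}
\end{theorem}

Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec:2}. We turn to
the gap between $\Ii$ and $\Is$. For $x\in[0,1]$ put
$g_t(x):=-(1/t)\ln Q(xt)$. A {\it profile} is a non-decreasing left-continuous
function $g:[0,1]\to[0,+\infty]$ with $g(0)=0$ such that, for some integers
$t_n\to\infty$, $g_{t_n}(x)\to g(x)$ at all continuity points $x\in(0,1)$ of
$g$. We then say that $\{t_n\}$ {\it generates} $g$. By Helly's theorem, every
diverging sequence has a subsequence that generates a profile. Define
\begin{gather*}
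\Upsilon(\beta,w):=\sup_{\varphi\in D}\{\varphi(w)-\beta z(\varphi)\},\qquad
J_g(w):=\min_{\beta\in[0,1]}\{\Upsilon(\beta,w)+g(1-\beta)\},\\
\Phi_g(a):=\max_{\beta\in[0,1]}\{\beta a-g(1-\beta)\},\qquad
I_g:=J_g+\Phi_g(z(0)).
\end{gather*}
Since $\Upsilon$ and $g$ are lower semicontinuous, the extrema are attained and
$I_g$ is lower semicontinuous. Finally, put $z_-:=\inf_Dz$ and $z_+:=\sup_Dz$.
The following theorem is proved in Section \ref{sec:3}.

\begin{theorem}
\label{th3}
The following statements hold in the PM.
\begin{enumerate}[{\upshape(a)}]
\item Along any sequence of times that generates a profile $g$, the weak LDP
holds with rate function $I_g$. It is full if $d=1$ or if \Kc{} holds.
\item A weak LDP holds along all times if and only if at least one of these
conditions is met:
\begin{enumerate}[{\upshape(i)}]
\item $\elli=\ells$;
\item $z_-\ge\ells$;
\item $z_-=z_+$;
\item $Q$ never vanishes and
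$\displaystyle\liminf_{t\uparrow\infty}\frac1t\ln\frac{Q(t)}{Q(xt)}\ge(1-x)z_+$
for all $x\in[0,1)$.
\end{enumerate}
The rate function is $\Is$ in case \textup{(i)}, $I$ in case \textup{(ii)}, and
$\Upsilon(0,\cdot)$ in cases \textup{(iii)} and \textup{(iv)}.
\item A full LDP with a good rate function holds if and only if \Kc{} and at
least one of \textup{(i)--(iv)} hold.
\end{enumerate}
\end{theorem}

For an ordinary renewal-reward process, with $v=0$ and $S<\infty$, we have
$z(0)=0$. Then (iii) implies (ii) and (iv) implies (i), so a weak LDP holds
exactly when $\elli=\ells$ or $I(0)\le-\ells$. With a potential, an LDP can hold
even though $\Ii\ne\Is$.

\begin{example}
Let $X$ be real, independent of $S$, with density proportional to
$e^{-|x|}/(1+x^2)$. Let $\ln[Q(s-1)/Q(s)]$ equal $1$ and $2$ on alternating
blocks of integers, growing so fast that $\elli=-2$ and $\ells=-1$. Take
$v(s)=-\kappa s$. Then $D=[-1,1]$, and on $D$ the function $z+\kappa$ is
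bounded, non-constant, and independent of $\kappa$. For large $\kappa$ we have
$z_+\le-2$, so (iv) holds while (i)--(iii) fail. The full LDP holds with rate
function $|w|$, whereas $\Ii(w)=|w|+1$ and $\Is(w)=|w|-1$.
\end{example}

\subsection{Discussion}

The full LDP in infinite dimension was left open in \cite{Z21}, where \Cd{\infty}
was proposed as the condition to investigate. Zamparo \cite{Z23} later treated
real waiting times with $v=0$ and obtained a full LDP for $d=\infty$ when
$\Ex[e^{\xi S+\xi\|X\|}]<+\infty$ for all $\xi>0$. This excludes waiting times
with exponential or polynomial tails. For disordered models, den Hollander and
Zamparo \cite{HZ} proved full LDPs in finite dimension and weak LDPs in general.
One of their examples is the count of excursions by length, $X=e_S\in\ell^2$,
for which they obtain a weak LDP. Without disorder, theorems \ref{th1} and
\ref{th2} show that this LDP is full for any waiting time distribution. The
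sufficiency of \Cd{\infty} is the easy part of our work, and rests on the use of
compact sets $K$ with $e^{q_K}$ integrable, which is due to de Acosta \cite{dA}.
That argument does not need integer times, so it also weakens the hypothesis of
\cite[theorem 1.1(f)]{Z23} to \Kc{} as regards the upper bound for closed sets.

For random walks, the weak LDP without hypotheses is due to Bahadur and Zabell
\cite{BZ}. The sufficiency of \Cd{d} is classical for $d=1$ and $3\le d<\infty$
\cite{DZ}, and is due to Donsker and Varadhan \cite{DV} for $d=\infty$. Slaby
\cite{Sl} found open sets violating the upper bound for $d\ge2$, and Dinwoodie
\cite{Di} found a closed one for $d=3$. These examples are the antecedents of
part (c) of theorem \ref{th1}, which produces such a failure below every tail
that violates \Cd{d}. For $d=2$, the abstract of Mogul'skii's paper \cite{Mo},
the only part of it available to us, states that the upper bound holds with no
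assumption. This anticipates the case $d=2$, $S=1$ of part (a). However, if it
is meant for all closed sets, then it is incompatible with example
\ref{ex:plane}, and for this reason we have verified that example separately.
We make no use of \cite{Mo}.

The function $\Upsilon$ goes back to Borovkov and Mogul'skii \cite{BM}; see
\cite[lemma 1.1]{Z21} and its proof for the comparison. The sufficiency of (i)
and (ii) in theorem \ref{th3} is known \cite{BM,Z21}. What we add is the exact
rate function along subsequences, the cases (iii) and (iv), and the fact that
the list is complete.

Theorem \ref{th1} is optimal among hypotheses that bound the size of the reward.
A particular reward may violate \Cd{d} and still satisfy a full LDP, as in a
second example of \cite{Di}. We do not characterize the individual laws that
satisfy a full LDP with a rate function that is not good.

\section{Proof of theorems \ref{th1} and \ref{th2}}
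\label{sec:2}

After some preliminaries, we characterize exponential tightness in Section
\ref{sec:tight}. Section \ref{sec:plane} treats dimensions one and two, where
the upper bound must be obtained without exponential tightness. Section
\ref{sec:counter} constructs the counterexamples, and Section \ref{sec:pp}
collects the results.

\subsection{Preliminaries}

We work with the unnormalized measures
\[
\mu_t(A):=\Ex\big[U_te^{H_t};W_t/t\in A\big],\qquad
\nu_t(A):=\Ex\big[e^{H_t};W_t/t\in A\big].
\]
Splitting according to the last renewal up to time $t$ gives, as in
\cite[(3.2)]{Z21},
\begin{equation}
\label{last}
\nu_t(A)=\sum_{\tau=0}^t\Ex\big[U_\tau e^{H_\tau};W_\tau/t\in A\big]\,Q(t-\tau).
\end{equation}
In particular, $\mu_t\le\nu_t$ and
\begin{equation}
\label{crude}
\Ex\big[e^{\varphi(W_t)+H_t}\big]\le(t+1)e^{t(z(\varphi)\vee0)}
\qquad(\varphi\in D).
\end{equation}
Thus $(1/t)\ln Z_t$ and $(1/t)\ln Z_t^c$ are bounded for large $t$. Monotone
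convergence gives $\M[e^{\varphi(X)-z(\varphi)S}]\le1$ for $\varphi\in D$. Since
$S\ge1$, we also have for every $\eta\ge0$
\begin{equation}
\label{shift}
\M\big[e^{\varphi(X)-\zeta S}\big]\le e^\eta
\quad\Longrightarrow\quad z(\varphi)\le\zeta+\eta.
\end{equation}
Set $\zeta_o:=|z(0)|+1$.

\begin{lemma}
\label{tail}
Let $Y$ take values in $[0,+\infty]$. If $\M[S\le t,\,Y>t]\le e^{-2t}$ for all
large integers $t$, then $\M[e^{Y-\zeta_oS}]<+\infty$.
\end{lemma}

\begin{proof}
Letting $t\uparrow\infty$ shows that $\M[Y=+\infty]=0$. The event $Y\le S$
contributes at most $\M[e^{-z(0)S}]\le1$. If $S<Y<+\infty$, then
$S\le t<Y\le t+1$ for some integer $t$. This event therefore contributes at most
$\sum_{t\ge1}e^{t+1}\M[S\le t,\,Y>t]<+\infty$.
\end{proof}

The next lemma is standard for full LDPs. We prove it for weak LDPs because
$\rew$ need not be locally compact.

\begin{lemma}
\label{unique}
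The rate function of a weak LDP along a given sequence of times is unique.
\end{lemma}

\begin{proof}
Suppose that two rate functions satisfy $I_1(w)<\lambda<I_2(w)$, and take a ball
$B$ around $w$ on which $I_2>\lambda$. By the lower bound with $I_1$ and a
diagonal argument, there are open balls $B_t\subseteq B$ around $w$, with radii
tending to zero, such that $\liminf(1/t)\ln P_t(B_t)\ge-I_1(w)$. Choose compact
sets $K_t\subseteq B_t$ with $P_t(K_t)\ge P_t(B_t)/2$. Then
$\{w\}\cup\bigcup_tK_t$ is a compact subset of $B$ that violates the upper bound
with $I_2$.
\end{proof}

\subsection{Exponential tightness}
\label{sec:tight}

Recall that the closed convex symmetric hull of a compact subset of a Banach
space is compact. Recall also that $q_K$ is subadditive and that
$\{q_K\le r\}=rK$ for $r>0$.

\begin{proposition}
\label{tight}
Statements \textup{(b)}, \textup{(c)}, and \textup{(d)} of theorem \ref{th2} are
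equivalent.
\end{proposition}

\begin{proof}
Assume (d). By dominated convergence we may increase $\zeta$ until
$\M[e^{q_K(X)-\zeta S}]\le1/2$. Summing over the number of renewals, we get
\[
\Ex\big[e^{q_K(W_t)+H_t}\big]
\le\sum_{n\ge0}\Ex\Big[\prod_{i=1}^ne^{q_K(X_i)+v(S_i)};T_n\le t\Big]
\le e^{\zeta t}\sum_{n\ge0}2^{-n}.
\]
So $\nu_t((rK)^c)\le2e^{(\zeta-r)t}$ for all $r>0$, which gives (c). Statement
(c) implies (b) because $\mu_t\le\nu_t$.

Assume (b). There is a compact set $K$, which we may take convex and symmetric,
such that $\mu_t(K^c)\le e^{-(\zeta_o+1)t}$ and $\mu_t(K)\ge e^{-\zeta_ot}$ for
all large $t$. Suppose that $S_1=s\le t$, that $X_1\notin4tK$, and that the
reward collected in the next $2t-s$ units of time lies in
$(2t-s)K\subseteq2tK$. Then $W_{2t}\notin2tK$. The process starts afresh at
$T_1$, so for large $t$
\[
\M[S\le t,\,q_{4K}(X)>t]\;e^{-2\zeta_ot}\le\mu_{2t}(K^c)\le e^{-2(\zeta_o+1)t}.
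\]
Lemma \ref{tail} with $Y=q_{4K}(X)$ gives (d).
\end{proof}

The infinite-dimensional case of the next lemma is essentially
\cite[theorem 3.1]{dA}.

\begin{lemma}
\label{CK}
If $d\ge3$, \Cd{d} holds, and $X$ is dominated by $R$, then \Kc{} holds.
\end{lemma}

\begin{proof}
For $d<\infty$ take the closed ball of radius $1/\xi$. For $d=\infty$ put
$\pi:=\M[e^{-\zeta S};X\in\cdot\,]$. The measures $e^{n(1+\|x\|)}\pi(dx)$ are
finite, hence tight. So there are compact sets
$\emptyset=K_1\subseteq K_2\subseteq\cdots$ with
$\int_{K_n^c}e^{n(1+\|x\|)}\pi(dx)\le2^{-n}$ for $n\ge2$, and their union
carries $\pi$. The set $C_n:=\{x/(n(1+\|x\|)):x\in K_{n+1}\}$ is compact and lies
in the ball of radius $1/n$. Hence $\{0\}\cup\bigcup_nC_n$ is compact, and we
let $K$ be its closed convex symmetric hull. We have $q_K(x)\le n(1+\|x\|)$ on
$K_{n+1}\setminus K_n$, and summing over $n$ gives $\int e^{q_K}d\pi<+\infty$.
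\end{proof}

\subsection{The upper bound on the line and in the plane}
\label{sec:plane}

On the line we identify $\rew$ and $\rew^\star$ with $\Rl$.

\begin{lemma}
\label{line}
Let $d=1$ and let $\tilde I$ be a function with $\inf\tilde I\le0$. Suppose that
$\tilde I$ is non-increasing if $D\subseteq(-\infty,0]$ and non-decreasing if
$D\subseteq[0,+\infty)$. In either model, and along any sequence of times, the
upper bound with $\tilde I$ extends from compact to closed sets.
\end{lemma}

\begin{proof}
Let $F$ be closed. If $F$ is unbounded above and $D\subseteq(-\infty,0]$, then
$\inf_F\tilde I\le0$ and the bound is trivial. The same holds in the mirror
case. Otherwise, on each side on which $F$ is unbounded, $D$ contains a non-zero
point with the corresponding sign. By (\ref{crude}) and the Chernoff bound,
$\limsup(1/t)\ln P_t(F\setminus[-r,r])$ then tends to $-\infty$ as
$r\uparrow\infty$. It remains to apply the bound for $F\cap[-r,r]$.
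\end{proof}

For the rest of this subsection $d=2$, \Cd{2} holds, and $X$ is dominated by
$R$. We shall cover the relevant part of a closed set, up to distance $r$ from
the origin, by $O(\ln r)$ half-planes that each obey the Chernoff bound. By
(\ref{C2a}) and dominated convergence,
\begin{equation}
\label{UI}
\lim_{\rho\uparrow\infty}\M\big[e^{\eta S};\|X\|>\rho S\big]=0
\qquad\text{for every }\eta\in\Rl.
\end{equation}
Put $f:=z-z(0)$. Then $f$ and $I$ are convex conjugates and $\inf I=0$. For
$\lambda>0$, the support function of the non-empty closed convex set
$\{I\le\lambda\}$ is given by (see \cite[theorems 9.7 and 13.5]{Ro})
\begin{equation}
\label{support}
h_\lambda(u):=\sup\{u(w):I(w)\le\lambda\}=\inf_{r>0}\frac{f(ru)+\lambda}{r}
\qquad(u\in\rew^\star).
\end{equation}
Fix $0<\lambda_1<\lambda_2$. Write $h_1,h_2$ for
$h_{\lambda_1},h_{\lambda_2}$, and put $L:=\{I\le\lambda_2\}$ and
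$\Pi(u):=\{w:u(w)>h_1(u)\}$. By (\ref{support}), $\Pi(u)$ is the union over
$r>0$ of the nested half-planes $\{ru>f(ru)+\lambda_1\}$. Applying the Chernoff
bound to each of them, we obtain
\begin{equation}
\label{half}
\mu_t(\Pi(u))\le e^{(z(0)-\lambda_1)t}\qquad(t\ge1,\ u\ne0).
\end{equation}

The first lemma says that distant supporting lines of the two level sets are
separated by a fixed factor.

\begin{lemma}
\label{gap}
There are $c\in(0,1)$ and $b>0$ such that $h_1(u)\le(1-c)h_2(u)$ whenever
$u\ne0$ and $b\|u\|\le h_2(u)<+\infty$.
\end{lemma}

\begin{proof}
Put $\kappa:=4(1+\lambda_2)$ and $c:=(\lambda_2-\lambda_1)/\kappa<1/2$. By
(\ref{UI}), choose $\rho>0$ such that
$\M[e^{(\kappa-z(0)-2)S};\|X\|>\rho S]\le(1-e^{-1/2})^2$, and put
$b:=\kappa\rho$. Let $a>h_2(u)$ and pick $r>0$ with $f(ru)+\lambda_2\le ra$. It
suffices to show that $h_1(u)\le(1-c)a$.

If $ra\le\kappa$, then $h_1(u)\le a-(\lambda_2-\lambda_1)/r\le(1-c)a$.

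If $ra>\kappa$, put $\varphi:=\kappa u/(2a)$. Then $\rho\|\varphi\|\le1/2$, and
convexity gives $f(2\varphi)\le(\kappa/(ra))f(ru)\le\kappa$. Split according to
whether $\|X\|\le\rho S$, and use the Cauchy--Schwarz inequality on the second
part:
\begin{align*}
\M\big[e^{\varphi(X)-(z(0)+1)S}\big]&\le\M\big[e^{-(z(0)+1/2)S}\big]\\
&\quad+\M\big[e^{2\varphi(X)-(z(0)+\kappa)S}\big]^{1/2}\,
\M\big[e^{(\kappa-z(0)-2)S};\|X\|>\rho S\big]^{1/2}.
\end{align*}
The right-hand side is at most $e^{-1/2}+(1-e^{-1/2})=1$, so $f(\varphi)\le1$.
Now (\ref{support}) gives $h_1(u)\le2a(1+\lambda_1)/\kappa\le a/2$.
\end{proof}

The second lemma says that a supporting line shared by the two level sets
cannot be a mere asymptote.

\begin{lemma}
\label{attain}
If $u\ne0$ and $h_1(u)=h_2(u)=a<+\infty$, then $u(w)=a$ for some $w\in L$.
\end{lemma}

\begin{proof}
By (\ref{support}), $h_\lambda(u)$ is concave and non-decreasing in $\lambda$,
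so it equals $a$ for all $\lambda\ge\lambda_1$. Hence $u\le a$ wherever $I$ is
finite. Together with (\ref{support}), this gives
\begin{equation}
\label{squeeze}
ra-\lambda_1\le f(ru)\le ra\qquad(r>0).
\end{equation}
The right inequality implies $\M[e^{r(u(X)-aS)-z(0)S}]\le1$ for all $r>0$.
Therefore $u(X)\le aS$ almost surely on $\{S<\infty\}$.

Put $\epsilon:=(\lambda_2-\lambda_1)/2$. Take $\rho$ so large that
$\M[e^{(\lambda_2-z(0))S};\|X\|>\rho S]\le e^\epsilon-1$ and that the compact
segment $\Sigma:=\{w:\|w\|\le\rho,\,u(w)=a\}$ is non-empty. Suppose that
$\Sigma\cap L=\emptyset$. Then some functional $\psi$ satisfies
$h_2(\psi)<\min_\Sigma\psi$. By (\ref{support}), a positive multiple $\varphi$
of $\psi$ satisfies $\varphi(w)>f(\varphi)+\lambda_2$ on $\Sigma$, and hence on
a neighborhood of $\Sigma$. By compactness, for $r$ large enough,
\[
r(u(w)-a)\le\varphi(w)-f(\varphi)-\lambda_2
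\qquad\text{whenever }\|w\|\le\rho\text{ and }u(w)\le a.
\]
Use this with $w=X/S$ when $\|X\|\le\rho S$, and use $u(X)\le aS$ otherwise. We
find
\[
\M\big[e^{r(u(X)-aS)+(\lambda_2-z(0))S}\big]
\le\M\big[e^{\varphi(X)-z(\varphi)S}\big]+e^\epsilon-1\le e^\epsilon.
\]
By (\ref{shift}), $f(ru)\le ra-\lambda_2+\epsilon<ra-\lambda_1$, which
contradicts (\ref{squeeze}).
\end{proof}

The dimension enters through the following covering lemma.

\begin{lemma}
\label{cover}
There are a compact set $K$ and a constant $C$ such that, for every $r\ge2$, the
set $\{w\notin L\cup K:\|w\|\le r\}$ is covered by at most $C\ln r$ half-planes
$\Pi(u)$.
\end{lemma}

\begin{proof}
Let $u_0,u'$ be a basis of $\rew^\star$ and put $u_\theta:=u_0+\theta u'$. We
claim that, for some $\delta>0$, the assertion holds with the complement of $L$
replaced by
\[
A:=\bigcup_{\theta\in[0,\delta]}\{w:u_\theta(w)>h_2(u_\theta)\}.
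\]
This suffices. Indeed, the complement of $L$ is the union of the sets
$\{u>h_2(u)\}$ over the unit circle of $\rew^\star$. The claim, applied to $u'$
and $-u'$, takes care of a neighborhood of any point $u_0$ of this compact
circle. We prove the claim in four cases.

\smallskip
{\it Case 1: $h_2(u_0)=+\infty$.} By lower semicontinuity, choose $\delta$ so
that $h_2(u_\theta)>\max\{1,b\|u_\theta\|\}$ on $[0,\delta]$. Each set
$\Theta_n:=\{\theta\in[0,\delta]:h_2(u_\theta)\le(1-c)^{-n}\}$ is a compact
interval, possibly empty. Let $\|w\|\le r$ and $u_\theta(w)>h_2(u_\theta)$. Take
$n\ge1$ with $(1-c)^{1-n}<h_2(u_\theta)\le(1-c)^{-n}$. Then $n=O(\ln r)$,
because $h_2(u_\theta)<r\|u_\theta\|$. As $u_\theta(w)$ is affine in $\theta$,
one endpoint $\vartheta$ of $\Theta_n$ satisfies
\[
u_\vartheta(w)\ge u_\theta(w)>(1-c)^{1-n}\ge(1-c)h_2(u_\vartheta)
\ge h_1(u_\vartheta),
\]
the last step by lemma \ref{gap}. So two half-planes for each $n$ are enough.

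\smallskip
{\it Case 2: $h_2(u_0)<+\infty$ and $h_2(u_\theta)=+\infty$ for all
$\theta>0$.} Here $A\subseteq\Pi(u_0)$.

\smallskip
In the two remaining cases, convexity lets us choose $\delta$ so that
$h_1(u_\theta)$ and $h_2(u_\theta)$ are finite on $[0,2\delta]$. Being convex and
lower semicontinuous, they are continuous on this interval.

\smallskip
{\it Case 3: $h_1(u_0)<h_2(u_0)$.} Decrease $\delta$ until
$\max_{[0,\delta]}h_1(u_\theta)<\min_{[0,\delta]}h_2(u_\theta)$. Since
$u_\theta(w)$ is affine in $\theta$, we get
$A\subseteq\Pi(u_0)\cup\Pi(u_\delta)$.

\smallskip
{\it Case 4: $h_1(u_0)=h_2(u_0)$.} Lemma \ref{attain} gives $w_o\in L$ with
$u_0(w_o)=h_1(u_0)$. Let $w\in A$ lie outside $\Pi(u_0)\cup\Pi(u_{2\delta})$, and
put $x:=u'(w-w_o)$ and $y:=u_0(w-w_o)$. For some $\theta\in[0,\delta]$ we have
\[
y\le0,\qquad y+\theta x>0,\qquad
y+2\delta x\le C_o:=h_1(u_{2\delta})-u_{2\delta}(w_o).
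\]
The first two inequalities give $x>0$ and $y+\delta x>0$. The third then gives
$\delta x<C_o$, whence $-C_o<y\le0$. So $A$ is covered by two half-planes and a
compact set.
\end{proof}

\begin{proposition}
\label{planeC}
In the CPM, the upper bound with $I$ holds for every closed set $F$.
\end{proposition}

\begin{proof}
We may assume $\inf_FI>0$. Take $0<\lambda_1<\lambda_2<\inf_FI$, so that
$F\cap L=\emptyset$. Let $\epsilon>0$ and $r_t:=\exp(e^{\epsilon t})$. If
$\|W_t\|>tr_t$, then one of the at most $t$ rewards has norm larger than $r_t$.
Sum over the starting time and the length of the corresponding waiting time, and
use $Z_\tau^c\le e^{z(0)\tau}$. For every $k\ge1$ this gives
\begin{align*}
\mu_t(\{\|w\|>r_t\})&\le te^{|z(0)|t}\,\M[S\le t,\,R>r_t]\\
&\le te^{(|z(0)|+\zeta-k\epsilon)t}\,\M\big[\ln^k(1+R)e^{-\zeta S}\big].
\end{align*}
By (\ref{C2b}), the left-hand side decays faster than any exponential. Lemma
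\ref{cover} and (\ref{half}) yield
\[
\mu_t(F)\le\mu_t(F\cap K)+Ce^{\epsilon t}e^{(z(0)-\lambda_1)t}
+\mu_t(\{\|w\|>r_t\}).
\]
The weak LDP applies to $F\cap K$, so
$\limsup(1/t)\ln[\mu_t(F)/Z_t^c]\le-\lambda_1+\epsilon$. Let
$\epsilon\downarrow0$ and $\lambda_1\uparrow\inf_FI$.
\end{proof}

To pass to the PM, we treat the unfinished last waiting time as a renewal with
zero reward in an auxiliary CPM.

\begin{proposition}
\label{planeP}
If $\ells>-\infty$ or $I(0)<+\infty$, then in the PM the upper bound with $\Is$
holds for every closed set $F$.
\end{proposition}

\begin{proof}
Put $\ell:=\ells$ if $\ells>-\infty$, and $\ell:=z_-=z(0)-I(0)$ otherwise. Then
$\ell$ is real, $\ell\ge\ells$, and $z\vee\ell=z\vee\ells$. Both $\mu_t$ and $z$
depend only on the measure $m:=\M[(S,X)\in\cdot\,]$. Given $\epsilon,\delta>0$,
let $\tilde m$ be $m$ plus an atom of mass $\delta e^{(\ell+\epsilon)s}$ at
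$(s,0)$ for each $s\ge1$. This measure comes from another model obeying
assumption \ref{ass}: normalize $e^{-\zeta s}\tilde m$ for a large $\zeta$ and
compensate with an affine potential. The new atoms carry zero reward, so the new
model satisfies \Cd{2} with $R$ equal to the norm of its reward. We mark its
objects with a tilde.

If $\delta\sum_{s\ge1}e^{-\epsilon s}\le1-e^{-2\epsilon}$, then the definition of
$z$ gives $\tilde z\le z\vee\ell+2\epsilon$. There is also $C\ge1$ with
$Q(s)\le C\delta e^{(\ell+\epsilon)s}$ for all $s\ge1$, so (\ref{last}) gives
$\nu_t\le C\tilde\mu_t$. By proposition \ref{planeC},
\[
\limsup_{t\uparrow\infty}\frac1t\ln\nu_t(F)\le-\inf_F\tilde J
\le-\inf_{w\in F}\,\sup_{\varphi\in D}\{\varphi(w)-z(\varphi)\vee\ells\}+2\epsilon.
\]
Let $\epsilon\downarrow0$, and use $Z_t\ge\max\{Z_t^c,Q(t)\}$ to normalize.
\end{proof}

\subsection{Counterexamples}
\label{sec:counter}

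We treat together the CPM and the PM with $\elli=\ells$. Let
$(\hat Z_t,\hat I,\omega)$ stand for $(Z_t^c,I,z(0))$ in the first case and for
$(Z_t,\Is,z(0)\vee\ells)$ in the second. In both cases the weak LDP holds with
rate function $\hat I$. The number $\omega$ does not depend on the reward,
$(1/t)\ln\hat Z_t\to\omega$, and $\M[e^{-\omega S}]\le1$. Moreover,
\begin{equation}
\label{test}
\eta\ge0\ \text{ and }\ z(\varphi)\le\omega+\eta
\quad\Longrightarrow\quad\hat I\ge\varphi-\eta.
\end{equation}

The main construction spreads one large reward over exponentially many points,
each of which is singled out by a linear functional. The rate function charges
for the choice of the point, whereas the probability of the whole set does not.

\begin{lemma}
\label{machine}
Let $t_1<t_2<\cdots$ be positive integers and let $r_j$ satisfy
$\M[S\le t_j,\,R>r_j]\ge e^{-2t_j}$. Let $\gamma>0$, and let $E_j$ be pairwise
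disjoint finite subsets of $\{x:0<\|x\|\le r_j\}$ with
$|E_j|\ge e^{\gamma t_j}$. Suppose that:
\begin{enumerate}[{\upshape(i)}]
\item the set $\bigcup_jE_j/(2t_j)$ has no accumulation point;
\item for each $j$ and $x\in E_j$ there is $\varphi_x\in\rew^\star$ with
$\varphi_x(x)=1$ and $\varphi_x(y)\le2/t_j^2$ for all other points $y$ of
$\bigcup_iE_i$.
\end{enumerate}
Then, for some reward dominated by $R$, the upper bound with $\hat I$ fails for
a closed set.
\end{lemma}

\begin{proof}
Take $\epsilon\in(0,1)$ with $-\ln(1-\epsilon)<\gamma/8$. Let $N$ be independent
of $(S,R)$, with $\prob[N=0]=1-\epsilon$ and $\prob[N=j]=\epsilon2^{-j}$ for
$j\ge1$. On the event $\{N=j,\,S\le t_j,\,R>r_j\}$, draw $X$ uniformly from
$E_j$, independently of everything else. Off these events put $X:=0$. This
reward is dominated by $R$.

Put $m_j:=\M[e^{-\omega S};X\in E_j]$. Since $j\le t_j$, we have
$e^{-Ct_j}\le m_j\le1$ for a constant $C$. From now on $j$ runs through a
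subsequence along which $-(\ln m_j)/(2t_j)$ tends to a finite limit $\alpha$.

Let $\theta_j:=\gamma t_j/2-\ln m_j$, which is positive and $O(t_j)$. For
$x\in E_j$, hypothesis (ii) gives
\[
\M\big[e^{\theta_j\varphi_x(X)-\omega S}\big]
\le e^{2\theta_j/t_j^2}+\frac{e^{\theta_j}m_j}{|E_j|}
\le e^{2\theta_j/t_j^2}+e^{-\gamma t_j/2}=:e^{\eta_j},
\]
where $0<\eta_j\to0$. By (\ref{shift}) and (\ref{test}),
$\hat I(x/(2t_j))\ge\theta_j/(2t_j)-\eta_j$, and this tends to
$\alpha+\gamma/4$. Let $F$ be the union of the sets $E_j/(2t_j)$ over all large
$j$ in the subsequence. It is closed by (i), and
$\inf_F\hat I\ge\alpha+\gamma/8$.

On the other hand, $W_{2t_j}/(2t_j)\in F$ if $X_1\in E_j$ and the next $2t_j$
copies of $N$ vanish. Hence
\[
P_{2t_j}(F)\ge(1-\epsilon)^{2t_j}\sum_{s=1}^{t_j}\M[S=s,\,X\in E_j]\,
\frac{\hat Z_{2t_j-s}}{\hat Z_{2t_j}}
\ge(1-\epsilon)^{2t_j}\,m_j\,e^{-o(t_j)}.
\]
So $\limsup(1/t)\ln P_t(F)\ge-\alpha+\ln(1-\epsilon)>-\inf_F\hat I$.
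\end{proof}

\begin{proposition}
\label{necessity}
If \Cd{d} fails, then for some reward dominated by $R$ the upper bound with
$\hat I$ fails for a closed set.
\end{proposition}

\begin{proof}
{\it The case $d=\infty$.} There is $\xi>0$ with
$\M[e^{\xi R-\zeta_oS}]=+\infty$. By lemma \ref{tail}, there are times $t_j$ as
in lemma \ref{machine} with $r_j:=t_j/\xi$. Every infinite-dimensional Banach
space contains a normalized basic sequence $\{e_n\}$ \cite[theorem 1.a.5]{LT}.
Its coordinate functionals extend to uniformly bounded functionals $e_n^\star$
on $\rew$, and consequently $\inf_{n\ne k}\|e_n-e_k\|>0$. Take disjoint index
sets $N_j$ of cardinality $\lceil e^{t_j}\rceil$, and put
$E_j:=\{r_je_n:n\in N_j\}$. Lemma \ref{machine} applies with $\gamma=1$ and
$\varphi_{r_je_n}:=e_n^\star/r_j$.

\smallskip
{\it The case $3\le d<\infty$.} Now $\M[e^{R/j-\zeta_oS}]=+\infty$ for every $j$,
so lemma \ref{tail} gives times $t_j$ with $r_j:=jt_j$. In some basis, let $e_n$
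be the normalization of $(1,n,n^2,0,\ldots,0)$. The functional
$(1-n^2)x_1+2nx_2-x_3$ takes the value $1-(k-n)^2$ at $(1,k,k^2,0,\ldots,0)$. So
a positive multiple $e_n^\star$ of it satisfies $e_n^\star(e_n)=1$ and
$e_n^\star(e_k)\le0$ for $k\ne n$. Define $E_j$ and $\varphi_x$ as before.
Hypothesis (i) holds because the points of $E_j/(2t_j)$ have norm $j/2$.

\smallskip
{\it The case $d=2$ when \textup{(\ref{C2b})} fails.} Identify $\rew$ with
$\Rl^2$. For some $k\ge1$, the variable $Y:=k\ln\ln(e+R)$ satisfies
$\M[e^{Y-\zeta_oS}]=+\infty$. Lemma \ref{tail} gives times $t_j\ge2$ with
$r_j:=\exp(e^{t_j/k})-e$. Put $\gamma:=1/(2k)$ and
\[
E_j:=\big\{(a,a^2):a=t_j^{2n+2},\ n=1,\ldots,\lceil e^{\gamma t_j}\rceil\big\}.
\]
On $E_j$ we have $\ln\|x\|=O(e^{\gamma t_j}\ln t_j)=o(\ln r_j)$. After thinning
the sequence, we may therefore assume that $\|x\|\le r_j$ on $E_j$, and also that
$t_j^2$ exceeds all first coordinates in $E_1,\ldots,E_{j-1}$. Hypothesis (i)
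holds because the first coordinates in $E_j/(2t_j)$ are at least $t_j^3/2$. For
$x=(a,a^2)\in E_j$ put $\varphi_x(y):=2y_1/a-y_2/a^2$. At another point
$(a',a'^2)$ of $\bigcup_iE_i$ this functional equals $2\varrho-\varrho^2$, where
$\varrho:=a'/a$. Either $\varrho\le t_j^{-2}$ or $\varrho\ge4$, so (ii) holds.

\smallskip
{\it The case $d=2$ when \textup{(\ref{C2a})} fails.} There is $\eta$ such that
$\M[e^{\eta S};R>\rho S]=+\infty$ for all $\rho$. Put
$\rho_j:=\max_{0\le y\le j+1}\|(y,y^2)\|$. We can choose $s_1<s_2<\cdots$ so that
the events $A_j:=\{S=s_j,\,R>\rho_js_j\}$ satisfy
$\M[A_j]\ge e^{-(\eta+1)s_j}$. On $A_j$, draw $Y$ uniformly from $[j,j+1]$ and
put $X:=(SY,SY^2)$. Off these events put $Y:=0$ and $X:=0$. This reward is
dominated by $R$. The closed set $F:=\{(y,y^2):y\ge1\}$ satisfies
$\nu_{s_j}(F)\ge\mu_{s_j}(F)\ge\M[A_j]$, so
$\limsup(1/t)\ln P_t(F)>-\infty$.

It remains to show that $\hat I=+\infty$ on $F$. Fix $w=(y,y^2)\in F$ and
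$\kappa>0$, and put $\varphi_\theta(x):=\theta(2yx_1-x_2)$. Then
$\varphi_\theta(w)=\theta y^2$ and
\[
\M\big[e^{\varphi_\theta(X)-(\omega+\theta y^2-\kappa)S}\big]
=\M\big[e^{(\kappa-\omega-\theta(Y-y)^2)S}\big].
\]
This tends to zero as $\theta\uparrow\infty$ by dominated convergence. Indeed,
$Y\ne y$ almost surely, $S$ is bounded on $\{|Y-y|<1\}$, and off that event the
integrand is at most $e^{-\omega S}$ once $\theta\ge\kappa$. So (\ref{test})
applies for large $\theta$ and gives $\hat I(w)\ge\kappa$. Since $\kappa$ is
arbitrary, the proof is complete.
\end{proof}

\subsection{Theorems \ref{th1} and \ref{th2} point by point}
\label{sec:pp}

We use two standard facts. First, under exponential tightness an upper bound for
compact sets extends to closed sets, and the rate function of a weak LDP is good
\cite[lemma 1.2.18]{DZ}. Second, a sequence of laws on a Polish space that
satisfies a full LDP with a good rate function is exponentially tight
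\cite[lemma 2.6]{LS}. Together with the weak LDP, they show that (a) and (b) of
theorem \ref{th2} are equivalent. Proposition \ref{tight} completes the proof of
that theorem.

For $d\ge3$, parts (a) and (b) of theorem \ref{th1} follow from lemma \ref{CK}
and theorem \ref{th2}. For $d=2$ they follow from propositions \ref{planeC} and
\ref{planeP}. For $d=1$ they follow from lemma \ref{line}: the functions $I$ and
$\Is$ have the required monotonicity, $\inf I=0$, and
$\inf\Is=z(0)\vee\elli-z(0)\vee\ells\le0$. Part (c) follows from proposition
\ref{necessity}, since by lemma \ref{unique} a full LDP could only have the rate
function $\hat I$.

\section{Proof of theorem \ref{th3}}
\label{sec:3}

We first list the properties of profiles. We then derive the LDP along a
generating sequence from (\ref{last}), and finally decide when $I_g$ is
independent of $g$.

\subsection{Profiles}

\begin{lemma}
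\label{prof}
Let $\{t_n\}$ generate $g$.
\begin{enumerate}[{\upshape(a)}]
\item If $0\le x<y\le1$, then $\limsup g_{t_n}(x)\le g(y)$. If $x_n\to x$ in
$[0,1]$, then $\liminf g_{t_n}(x_n)\ge g(x)$.
\item For each $y\in(0,1]$, the function $g^y(x):=g(xy)/y$ is a profile.
\item We have $-\ells x\le g(x)\le-\elli x$ for $x\in(0,1]$. Over all profiles,
$\inf_gg(1)=-\ells$ and $\sup_gg(1)=-\elli$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by comparison with nearby continuity points, using monotonicity
and left continuity. The same comparison shows that $\{\lfloor yt_n\rfloor\}$
generates $g^y$, which is (b). The inequalities in (c) hold at continuity points
and extend by left continuity. If $g_{t_n}(1)\to-\ells$, then any profile
generated by a subsequence has $g(1)\le-\ells$ by (a). Finally, let
$g_{s_n}(1)\to-\elli$, fix $x\in(0,1)$, and put $t_n:=\lceil s_n/x\rceil$. Then
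$g_{t_n}(x)\ge(s_n/t_n)g_{s_n}(1)$. By (a), any profile generated by a
subsequence has $g(1)\ge-x\elli$, and we let $x\uparrow1$.
\end{proof}

\subsection{The large deviation bounds along a subsequence}

\begin{proposition}
\label{subseq}
Let $t$ run through a sequence that generates $g$. For $G$ open and $K$ compact,
\[
\liminf\frac1t\ln\nu_t(G)\ge-\inf_GJ_g,\qquad
\limsup\frac1t\ln\nu_t(K)\le-\inf_KJ_g.
\]
Moreover, $(1/t)\ln Z_t\to\Phi_g(z(0))$.
\end{proposition}

\begin{proof}
For the lower bound, fix $w\in G$ and $\beta\in[0,1]$. We must show that the
lower limit is at least $-\Upsilon(\beta,w)-g(1-\beta)$. For $\beta=1$ this
follows from $\nu_t\ge\mu_t$. For $\beta<1$ we perturb $(\beta,w)$, as is done
for $\beta=0$ in \cite[proposition 3.1]{Z21}. Take $w_o$ with $J(w_o)<+\infty$,
and take $\epsilon>0$ so small that $\beta':=\beta+\epsilon<1$ and
$w':=w+\epsilon w_o\in G$. Put $\tau:=\lceil\beta't\rceil$. If $B$ is a small
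open ball around $w'/\beta'$, then $(\tau/t)B\subseteq G$ for large $t$, and
(\ref{last}) gives $\nu_t(G)\ge\mu_\tau(B)\,Q((1-\beta')t)$. The lower bound in
the CPM and part (a) of lemma \ref{prof} yield
\[
\liminf\frac1t\ln\nu_t(G)\ge-\beta'J(w'/\beta')-g(1-\beta).
\]
Here $\beta'J(w'/\beta')=\Upsilon(\beta',w')\le\Upsilon(\beta,w)+\epsilon J(w_o)$,
and we let $\epsilon\downarrow0$.

For the upper bound, let $\lambda<\inf_KJ_g$. For each
$(\beta,w)\in[0,1]\times K$ pick $\varphi\in D$ with
$\varphi(w)-\beta z(\varphi)+g(1-\beta)>\lambda$. By part (a) of lemma
\ref{prof}, there is an open neighborhood $O$ of $(\beta,w)$ in
$[0,1]\times\rew$ such that, for all large $t$ in the sequence,
\[
\varphi(w')-\beta'z(\varphi)+g_t(1-\beta')>\lambda
\qquad\text{for all }(\beta',w')\in O.
\]
For those $t$ and $0\le\tau\le t$ we get
\[
\Ex\big[U_\tau e^{H_\tau};(\tau/t,W_\tau/t)\in O\big]\,Q(t-\tau)
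\le e^{-\lambda t}\,\Ex\big[U_\tau e^{H_\tau+\varphi(W_\tau)-\tau z(\varphi)}\big]
\le e^{-\lambda t}.
\]
Finitely many such neighborhoods, say $k$, cover $[0,1]\times K$. Then
(\ref{last}) gives $\nu_t(K)\le k(t+1)e^{-\lambda t}$, as required.

Finally, $Z_t$ does not depend on the reward. For the zero reward we have
$Z_t=\nu_t(\rew)=\nu_t(\{0\})$ and $J_g(0)=-\Phi_g(z(0))$, so the two bounds give
the stated limit.
\end{proof}

\subsection{Dependence on the profile}

\begin{proposition}
\label{class}
The function $I_g$ is the same for all profiles if and only if at least one of
conditions \textup{(i)--(iv)} of theorem \ref{th3} holds.
\end{proposition}

\begin{proof}
{\it Sufficiency.} Under (i), part (c) of lemma \ref{prof} leaves only one
profile. Under (ii), it gives $g(1-\beta)\ge-(1-\beta)z(\varphi)$ for all
$\varphi\in D$. So $\beta=1$ is optimal in $J_g$ and in $\Phi_g(z(0))$, and
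$I_g=I$. Under (iii), we have $\Upsilon(\beta,w)=\Upsilon(0,w)-\beta z(0)$, so
$I_g=\Upsilon(0,\cdot)$. Under (iv), $z_+$ is finite and
$g_t(1)\le g_t(x)-(1-x)z_++o(1)$. Hence $g(1)\le g(x)-(1-x)z_+$ at $x=0$ and at
continuity points, and then on $[0,1]$ by left continuity. Thus $g(1)$ is finite
and $g(1-\beta)\ge g(1)+\beta z(\varphi)$ for all $\varphi\in D$. So $\beta=0$ is
optimal in $J_g$ and in $\Phi_g(z(0))$, and again $I_g=\Upsilon(0,\cdot)$.

\smallskip
{\it Necessity.} Suppose that $I_g$ does not depend on $g$ and that (i), (ii),
and (iii) fail. We prove (iv). For $\varphi\in D$ and $\beta\in[0,1]$ we have
$\sup_w\{\varphi(w)-\Upsilon(\beta,w)\}=\beta z(\varphi)$. This is the duality
between $z$ and $J$ when $\beta>0$, and for $\beta=0$ the supremum is attained at
$w=0$. Therefore
\begin{equation}
\label{conj}
\sup_{w\in\rew}\{\varphi(w)-I_g(w)\}=\Phi_g(z(\varphi))-\Phi_g(z(0))
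\qquad(\varphi\in D).
\end{equation}
The function $z$ is convex and lower semicontinuous, hence continuous on each
segment in $D$. So it takes every value in $(z_-,z_+)$. By (\ref{conj}), the
finite convex functions
\[
\Gamma_g(a):=\Phi_g(a)-a=\max_{x\in[0,1]}\{-ax-g(x)\}
\]
differ from each other only by constants on this interval.

Put $b:=\min\{z_+,\ells\}$, a real number larger than $z_-$. Let $a\in(z_-,b)$ be
a point where the functions $\Gamma_g$ are differentiable, and call $-y$ their
common derivative. If $x$ is a maximizer in $\Gamma_g(a)$, then $-x$ is a
subgradient at $a$. So $y$ is the unique maximizer, for every profile. Since
$a<\ells$, part (c) of lemma \ref{prof} provides a profile with $-a-g(1)>0$, and
hence $y>0$. For the rescaled profile $g^y$, the function
\[
-ax-g^y(x)=\frac1y\big[-axy-g(xy)\big]
\]
is maximal at $x=1$. Uniqueness of the maximizer now forces $y=1$. Thus every
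profile satisfies $g(1)\le g(x)-a(1-x)$. Letting $a\uparrow b$ through points of
differentiability, we obtain
\begin{equation}
\label{lip}
g(1)\le g(x)-b(1-x)\qquad\text{for all profiles $g$ and all }x\in[0,1].
\end{equation}
At $x=0$, part (c) of lemma \ref{prof} turns this into $b\le\elli$. As
$\elli<\ells$, it follows that $b=z_+$. It also follows that $\elli$ is finite,
so $Q$ never vanishes.

Applying (\ref{lip}) to the rescalings of $g$ shows that every profile is
Lipschitz with constant $-z_+$. Fix $x\in[0,1)$. Any diverging sequence of
integers has a subsequence $\{t_n\}$ such that $\{2t_n\}$ generates a profile
$g$. Since $g$ is continuous,
\[
\frac1{t_n}\ln\frac{Q(t_n)}{Q(xt_n)}
=2\big[g_{2t_n}(x/2)-g_{2t_n}(1/2)\big]
\longrightarrow2\big[g(x/2)-g(1/2)\big]\ge(1-x)z_+.
\]
This proves (iv).
\end{proof}

\subsection{Theorem \ref{th3} point by point}

The weak LDP in part (a) is proposition \ref{subseq}. Under \Kc{} it is full by
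theorem \ref{th2}. For $d=1$ it is full by lemma \ref{line}: the function $I_g$
inherits the required monotonicity from $\Upsilon$, and identity (\ref{conj}),
which holds for every profile, gives $\inf I_g=0$ at $\varphi=0$.

Every diverging sequence of times has a subsequence that generates a profile.
By part (a) and lemma \ref{unique}, a weak LDP along all times therefore holds if
and only if $I_g$ does not depend on $g$. Part (b) now follows from proposition
\ref{class}. The rate function was identified in its proof in cases (ii)--(iv).
In case (i) it is $\Ii=\Is$, by Zamparo's theorem and lemma \ref{unique}.

By the two facts recalled in Section \ref{sec:pp}, a full LDP with a good rate
function is equivalent to a weak LDP together with exponential tightness. So
part (c) follows from part (b) and theorem \ref{th2}.

\end{document}
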